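\documentclass[fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\Bfin}{\mathbf{B}_{\mathit{fin}}}
\newcommand{\Wfin}{\mathbf{W}_{\mathit{fin}}}
\newcommand{\ord}{\preccurlyeq}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\optstep}[1]{\xrightarrow{(#1)}}
\newcommand{\ssteps}{\twoheadrightarrow}
\newcommand{\rel}{\mathrel{\mathcal{S}}}
\newcommand{\depth}{\mathrm{depth}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{A Short Proof of Unique Parallel Decomposition\\
       in Branching and Weak Bisimulation Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Luttik proved that a partial commutative monoid has unique
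  decomposition if it carries a weak decomposition order satisfying
  power cancellation. We give a short proof of this theorem. For an
  indecomposable $p$, the largest exponent $n$ such that $p^n$ lies
  below an element turns out to be an additive function of that
  element, and these functions determine the decomposition. We also
  give a short verification of the hypotheses for bounded processes
  modulo branching and weak bisimilarity.
\end{abstract}

\section{Introduction}

Can a process be split into indecomposable parallel components in more
than one way? Milner and Moller \cite{MM93} showed that it cannot, for
finite processes with interleaving modulo strong bisimilarity. Moller
\cite{Mol89} extended the result to communication and to weak
bisimilarity, and Christensen \cite{Chr93} to normed recursive
processes modulo strong bisimilarity. Luttik and van Oostrom
\cite{LO05} gave an algebraic account of the underlying technique,
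which is due to Milner, in terms of \emph{decomposition orders} on
partial commutative monoids.

A decomposition order must be strictly preserved by composition, and
this is difficult to check in the presence of silent steps. Luttik
\cite{Lut16} therefore introduced \emph{weak} decomposition orders. His
main result \cite[Theorem~34]{Lut16} is that such an order guarantees
unique decomposition provided that it satisfies \emph{power
cancellation}. He deduced that bounded processes decompose uniquely
modulo branching and weak bisimilarity. Aceto, Castiglioni,
Ing\'olfsd\'ottir and Luttik \cite{ACIL22} later applied the same
theorem to finite CCS with communication. We know of no proof of the
theorem other than the original one.

That proof extends the order to multisets of indecomposables, shows
that equivalent decompositions simulate each other in the extended
order, and selects a counterexample that is minimal in two different
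senses. The counterexample is then refuted in two cases. The argument
relies on a subtraction lemma carried over from \cite{LO05} and on the
well-foundedness of the multiset ordering \cite{DM79}.

In this article we prove the theorem, under exactly the same
hypotheses, with none of these ingredients. For every indecomposable
$p$ we consider
\[
  v_p(x)=\max\{n\in\N : p^n\ord x\},
\]
the analogue of the $p$-adic valuation with the given order in place of
divisibility. We show directly that $v_p(xy)=v_p(x)+v_p(y)$. Since
$v_p(q)=0$ unless $p\ord q$, the multiplicities in a decomposition of
$x$ then solve a triangular system of linear equations, and so they are
unique.

Two ideas come from Milner's technique as presented in
\cite{LO05,Lut16}: to look at a maximal indecomposable on which two
decompositions disagree, and to maximise the number of its copies in a
predecessor. There the count is made for one minimal counterexample.
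What we add is that the count is additive on the whole monoid, and that
this can be proved before anything is known about uniqueness. The lemma
behind additivity also shortens the proof of power cancellation for
processes. As in \cite{Lut16} we exhibit a bisimulation, but a single
induction on the exponent replaces an induction on triples of processes
that itself invokes the uniqueness theorem.

Section~\ref{sec:processes} fixes the process calculus.
Section~\ref{sec:pcm} contains the algebraic definitions and the
existence of decompositions. The new proof of the main theorem is in
Section~\ref{sec:uniqueness} and does not depend on anything about
processes. Section~\ref{sec:application} treats bounded behaviour, and
Section~\ref{sec:conclusions} concludes.

\section{Processes up to branching and weak bisimilarity}
\label{sec:processes}

We work with the calculus of \cite{Lut16}.

\paragraph{Syntax}
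Let $\Act$ be a set of \emph{visible} actions and let $\tau\notin\Act$
be the \emph{silent} action. With $\alpha,\beta$ ranging over
$\Act\cup\{\tau\}$, \emph{process expressions} are given by
\[
  P ::= \nil \mid \alpha.P \mid P+P \mid P\parallel P \mid \alpha^{*}P .
\]

\paragraph{Operational semantics and bisimilarity}
The transitions are those derivable with the rules
\begin{gather*}
  \frac{}{\alpha.P\step{\alpha}P}\qquad
  \frac{P\step{\alpha}P'}{P+Q\step{\alpha}P'}\qquad
  \frac{P\step{\alpha}P'}{P\parallel Q\step{\alpha}P'\parallel Q}\\[1ex]
  \frac{}{\alpha^{*}P\step{\alpha}\alpha^{*}P}\qquad
  \frac{P\step{\beta}P'}{\alpha^{*}P\step{\beta}P'}
\end{gather*}
and the mirror images of the rules for $+$ and $\parallel$. We write
$P\ssteps P'$ for a possibly empty sequence of $\tau$-transitions. The
notation $P\optstep{\alpha}P'$ stands for $P\step{\alpha}P'$, but also
allows $P=P'$ when $\alpha=\tau$.

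\begin{defn}[\cite{GW96,Mil89}]\label{def:bisim}
  Let $\mathcal{S}$ be a symmetric relation on expressions. It is a
  \emph{branching bisimulation} if, whenever $Q\rel R$ and
  $Q\step{\alpha}Q'$, there is a sequence
  \[
    R\ssteps R''\optstep{\alpha}R'
    \quad\text{with $Q\rel R''$ and $Q'\rel R'$.}
  \]
  It is a \emph{weak bisimulation} if, in the same situation, there is
  a sequence
  \[
    R\ssteps R''\optstep{\alpha}R'''\ssteps R'
    \quad\text{with $Q'\rel R'$.}
  \]
  \emph{Branching} and \emph{weak bisimilarity} are the largest
  relations of these two kinds.
\end{defn}

Throughout, $\approx$ is either one of the two bisimilarities. We use
the standard facts \cite{Bas96,GW96,Mil89} that $\approx$ is an
equivalence preserved by $\parallel$, and that modulo $\approx$ the
operation $\parallel$ is associative and commutative with identity
$\nil$. Induction on transition sequences, and for (P3) on derivations,
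gives the following properties.
\begin{itemize}
\item[(P1)] If $P\approx Q$, then every transition sequence from $P$ to
  some $P'$ is matched by one from $Q$ to some $Q'\approx P'$ with the
  same visible actions.
\item[(P2)] The transition sequences of $P\parallel Q$ are the
  interleavings of a sequence of $P$ and a sequence of $Q$.
\item[(P3)] If $P\step{\alpha}P'$, then $P'=P$ or $P'$ has fewer
  symbols than $P$.
\end{itemize}

An expression $P$ is \emph{bounded} if there is a maximum to the number
of visible actions in its transition sequences; this maximum is
$\depth(P)$. Boundedness and depth are invariant under $\approx$ by
(P1), and $\depth(P\parallel Q)=\depth(P)+\depth(Q)$ by (P2). No
transition increases the depth, and a visible transition decreases it.
If $\depth(P)=0$, then $P\approx\nil$, because relating all expressions
of depth $0$ to each other gives a bisimulation of either kind.

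\section{Partial commutative monoids and decomposition}\label{sec:pcm}

A \emph{partial commutative monoid} is a set $M$ with an element $e$
and a partial binary operation satisfying $x(yz)\simeq(xy)z$,
$xy\simeq yx$ and $xe\simeq x$. Here $\simeq$ means that if one side is
defined, then so is the other and the two are equal. Hence a defined
product may be rearranged at will, and all its subproducts are defined.
The empty product is $e$. Whenever we assert an equation or inequality
in $M$, the assertion includes that both sides are defined.

\begin{defn}[\cite{LO05}]
  An element $p\neq e$ is \emph{indecomposable} if $p=xy$ only when
  $x=e$ or $y=e$. A \emph{decomposition} of $x$ is a finite multiset
  $d$ of indecomposables with product $x$; we write $d(q)$ for the
  multiplicity of $q$ in $d$. The monoid has \emph{unique
  decomposition} if each element has exactly one decomposition.
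\end{defn}

\begin{defn}[\cite{Lut16}]
  A partial order $\ord$ on $M$, with strict part $\prec$, is a
  \emph{weak decomposition order} if it is well-founded, has $e$ as
  least element, and is
  \begin{itemize}
  \item \emph{compatible}: if $x\ord y$ and $yz$ is defined, then
    $xz\ord yz$;
  \item \emph{precompositional}: if $x\ord yz$, then $x=y'z'$ with
    $y'\ord y$ and $z'\ord z$;
  \item \emph{Archimedean}: if $x^n\ord y$ for all $n\in\N$, then $x=e$.
  \end{itemize}
\end{defn}

By induction, compatibility and precompositionality extend to products
of any finite length. Applying compatibility to $e\ord y$ shows that
\begin{equation}\label{eq:factor}
  x\ord xy\quad\text{whenever $xy$ is defined.}
\end{equation}

The $\approx$-classes $[P]$ of bounded expressions form a commutative
monoid with $[P][Q]=[P\parallel Q]$ and $e=[\nil]$. It is called
$\Bfin$ for branching bisimilarity and $\Wfin$ for weak bisimilarity.
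On both, let $x\ord y$ mean that some expression in $y$ has a possibly
empty transition sequence to an expression in $x$. By (P1), every
expression in $y$ then has such a sequence.

The next two propositions are from \cite{Lut16}. We include proofs to
keep the article self-contained; the second follows the argument given
there.

\begin{prop}\label{prop:order}
  On $\Bfin$ and $\Wfin$, the relation $\ord$ is a weak decomposition
  order.
\end{prop}
\begin{proof}
  The relation is reflexive and transitive. If $x\ord y$ and $x\neq y$,
  then by (P3) a shortest expression in $y$ reaches a strictly shorter
  one in $x$. So $\ord$ is antisymmetric and well-founded. A sequence
  from $P$ with $\depth(P)$ visible actions ends at depth $0$, so
  $e\ord[P]$. Compatibility and precompositionality follow from (P2).
  Finally, if $x^n\ord y$ for all $n$, then $n\cdot\depth(x)\le\depth(y)$
  for all $n$, so $\depth(x)=0$ and $x=e$.
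\end{proof}

\begin{prop}\label{prop:existence}
  If $M$ has a weak decomposition order, then all its elements have
  decompositions.
\end{prop}
\begin{proof}
  Suppose $x$ is minimal without a decomposition. Then $x$ is neither
  $e$ nor indecomposable, so $x=yz$ with $y,z\neq e$, and $y,z\ord x$ by
  \eqref{eq:factor}. If $y=x$, then $z^n\ord xz^n=x$ for all $n$,
  against the Archimedean property. So $y\prec x$, and likewise
  $z\prec x$. Hence $y$ and $z$ have decompositions, and together these
  form a decomposition of $x$, a contradiction.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

In this section $M$ is any partial commutative monoid with a weak
decomposition order $\ord$, and $p$ denotes an indecomposable.

\begin{defn}
  We say that $p$ \emph{cancels at} $k\in\N$ if $p^kx=p^ky$ implies
  $x=y$ for all $x,y$ with $p\not\prec x$ and $p\not\prec y$. The order
  satisfies \emph{power cancellation} \cite{Lut16} if every
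  indecomposable cancels at every $k\in\N$.
\end{defn}

Call $u$ \emph{$p$-free} if $p\not\ord u$. Thus $p\not\prec x$ says
that $x$ is either $p$ itself or $p$-free.

\begin{lem}\label{lem:free}
  \textup{(i)} A defined product of $p$-free elements is $p$-free.
  \textup{(ii)} If $u$ is $p$-free and $x\ord p^mu$, then $x=p^jw$ with
  $j\le m$ and $w$ $p$-free.
\end{lem}
\begin{proof}
  (i) The empty product $e$ is $p$-free. If $p\ord uw$, then $p=u'w'$
  with $u'\ord u$ and $w'\ord w$. As $p$ is indecomposable, one of
  $u',w'$ equals $p$, so $p\ord u$ or $p\ord w$.

  (ii) By precompositionality, $x=x_1\cdots x_mu'$ with $x_i\ord p$ and
  $u'\ord u$. Each $x_i$ is $p$ or $p$-free, and $u'$ is $p$-free.
  Collect the $p$-free factors into $w$, using (i).
\end{proof}

The following lemma says that a $p$-free factor cannot make up for a
missing copy of $p$. It is the only point at which the proof of the
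theorem uses cancellation.

\begin{lem}\label{lem:key}
  Suppose that $p$ cancels at every $k\le m$. If $u$ is $p$-free and
  $p^n\ord p^mu$, then $n\le m$.
\end{lem}
\begin{proof}
  We use induction on $m$. Suppose $n>m$. Then
  $p^{m+1}\ord p^n\ord p^mu$, so by Lemma~\ref{lem:free}(ii)
  \[
    p^{m+1}=p^jw\quad\text{with $j\le m$ and $w$ $p$-free.}
  \]
  If $j<m$, the induction hypothesis gives $m+1\le j$, which is absurd.
  If $j=m$, cancelling $p^m$ gives $p=w$, although $w$ is $p$-free.
\end{proof}

For $x\in M$, the set of all $n\in\N$ with $p^n\ord x$ contains $0$, is
downward closed by \eqref{eq:factor}, and is not the whole of $\N$ by
the Archimedean property. So we may define
\[
  v_p(x)=\max\{n\in\N : p^n\ord x\}.
\]
We have $v_p(p)\ge1$, and $v_p(x)=0$ if $x$ is $p$-free; in particular
$v_p(e)=0$. In general $v_p(x)$ is not the multiplicity of $p$ in a
decomposition of $x$. For instance, in $\Bfin$ take $p=[b.\nil]$; then
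$v_p$ has the value $2$ at the indecomposable
$[a.(b.\nil\parallel b.\nil)]$.

\begin{lem}[Additivity]\label{lem:additive}
  If $\ord$ satisfies power cancellation and $xy$ is defined, then
  $v_p(xy)=v_p(x)+v_p(y)$.
\end{lem}
\begin{proof}
  Compatibility gives $p^{v_p(x)}p^{v_p(y)}\ord xy$, and so
  $v_p(xy)\ge v_p(x)+v_p(y)$.

  Conversely, let $n=v_p(xy)$. By precompositionality, $p^n=x'y'$ with
  $x'\ord x$ and $y'\ord y$. By \eqref{eq:factor} both $x'$ and $y'$ lie
  below $p^n=p^ne$, so Lemma~\ref{lem:free}(ii) gives $x'=p^iu$ and
  $y'=p^jw$ with $u$ and $w$ $p$-free. Now $p^n=p^{i+j}(uw)$ with $uw$
  $p$-free, and Lemma~\ref{lem:key} yields $n\le i+j$. Since
  $p^i\ord x'\ord x$ and $p^j\ord y'\ord y$, we conclude that
  $n\le v_p(x)+v_p(y)$.
\end{proof}

\begin{thm}[{\cite[Theorem~34]{Lut16}}]\label{thm:main}
  If a partial commutative monoid has a weak decomposition order
  satisfying power cancellation, then it has unique decomposition.
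\end{thm}
\begin{proof}
  Decompositions exist by Proposition~\ref{prop:existence}. Suppose that
  $d$ and $d'$ are different decompositions of $x$. Choose $p$ maximal
  among the finitely many indecomposables $q$ with $d(q)\neq d'(q)$. By
  Lemma~\ref{lem:additive},
  \[
    \sum_q d(q)\,v_p(q)\;=\;v_p(x)\;=\;\sum_q d'(q)\,v_p(q).
  \]
  For $q\neq p$ the terms on the two sides agree: if $p\prec q$, then
  $d(q)=d'(q)$ by maximality, and otherwise $v_p(q)=0$. Hence
  $d(p)\,v_p(p)=d'(p)\,v_p(p)$. As $v_p(p)\ge1$, we get $d(p)=d'(p)$,
  contrary to the choice of $p$.
\end{proof}

\section{Bounded behaviour has unique parallel decomposition}
\label{sec:application}

To apply Theorem~\ref{thm:main} to processes we need power
cancellation. The idea is that when $p^ky$ answers a move of $x$ in
$p^kx$, Lemma~\ref{lem:key} forces $k$ copies of $p$ to survive, so the
answer can be taken to come from $y$ alone.

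\begin{prop}\label{prop:cancel}
  On $\Bfin$ and $\Wfin$, the order $\ord$ satisfies power cancellation.
\end{prop}
\begin{proof}
  Fix an indecomposable $p$. We prove that $p$ cancels at $k$, assuming
  inductively that it cancels at all smaller exponents. Define a
  symmetric relation on bounded expressions by
  \[
    Q\rel R \iff
    p\not\prec[Q],\quad p\not\prec[R]\quad\text{and}\quad p^k[Q]=p^k[R].
  \]
  It suffices to show that $\mathcal{S}$ is a bisimulation of the
  appropriate kind. Note that the condition $p\not\prec[Q]$ passes from
  $Q$ to every expression reachable from it.

  Let $Q\rel R$ and $Q\step{\alpha}Q'$. Choose $P\in p$, taking $P=R$ if
  $R\in p$, and write $P^k\parallel X$ for the parallel composition of
  $k$ copies of $P$ and $X$. Since
  $P^k\parallel Q\approx P^k\parallel R$, the transition
  $P^k\parallel Q\step{\alpha}P^k\parallel Q'$ is answered, as in
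  Definition~\ref{def:bisim}, by a sequence $\sigma$ from
  $P^k\parallel R$ to an expression
  \[
    P_1\parallel\cdots\parallel P_k\parallel R'
    \;\approx\;P^k\parallel Q'.
  \]
  Each of the $k+1$ classes $[P_1],\dots,[P_k],[R']$ is $p$ or $p$-free.
  If $j$ of them equal $p$, then $p^k\ord p^k[Q']=p^jw$ with $w$
  $p$-free. For $j<k$ this contradicts Lemma~\ref{lem:key}, which
  applies by the induction hypothesis. So at most one of the classes
  differs from $p$.

  We may assume that $[P_1]=\dots=[P_k]=p$. Indeed, if $[P_i]\neq p$,
  then $p=[R']\ord[R]$, so $[R]=p$ and $P=R$. In that case $\sigma$
  starts from $k+1$ identical components, and we can exchange the $i$th
  and the last component throughout $\sigma$ without changing any label
  or any equivalence class along it.

  Each of the first $k$ components now begins and ends in $p$. By
  antisymmetry it stays in $p$ throughout $\sigma$. Its depth is
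  therefore constant, so it performs only $\tau$-transitions.
  Consequently:
  \begin{itemize}
  \item[(a)] an expression in $\sigma$ with last component $X$ has class
    $p^k[X]$;
  \item[(b)] erasing the first $k$ components turns $\sigma$ into a
    sequence from $R$ to $R'$, and only $\tau$-transitions are lost.
  \end{itemize}
  For weak bisimilarity, (b) gives
  $R\ssteps R''\optstep{\alpha}R'''\ssteps R'$, and (a) gives
  $p^k[Q']=p^k[R']$, so $Q'\rel R'$. For branching bisimilarity, (b)
  gives $R\ssteps R''\optstep{\alpha}R'$, where $R''$ is the last
  component of an expression in $\sigma$ equivalent to $P^k\parallel Q$.
  Then (a) gives both $Q\rel R''$ and $Q'\rel R'$.
\end{proof}

Combining Propositions~\ref{prop:order} and~\ref{prop:cancel} with
Theorem~\ref{thm:main}, we recover the application in \cite{Lut16}.

\begin{cor}
  Both $\Bfin$ and $\Wfin$ have unique decomposition.
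\end{cor}

\section{Concluding remarks}\label{sec:conclusions}

The proof shows what each hypothesis contributes. Well-foundedness
serves only to produce decompositions; without it, every element still
has at most one. Power cancellation serves only to exclude equations
$p^{k+1}=p^kw$ with $w$ $p$-free. Luttik's counterexample for normed
processes \cite{Lut16} is an equation of just this form:
$P\parallel P\approx P\parallel b.\nil$ for $P=a^{*}\tau.b.\nil$. There
$P$ can perform a visible action and remain in its class, which is what
the depth argument in Proposition~\ref{prop:cancel} rules out for
bounded processes.

We have not reproved the theorem of \cite{LO05}, which assumes strict
compatibility in place of power cancellation. It would be interesting
to have an equally short derivation of the conclusion of
Lemma~\ref{lem:key} from that assumption.

\end{document}
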